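\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\title{A Short Hardness Proof for Recognizing\\ Outerplanar Graphs with Queue Number~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{1-queue layout} of a graph is an order of its vertices in which no edge is nested inside another.
Bekos et al.\ recently proved that it is NP-hard to decide whether such a layout exists, even for outerplanar graphs of pathwidth at most~5.
We give a short, self-contained proof of their theorem and lower the bound on the pathwidth to~3.
The main tool is a parity argument on the vertex order, which replaces the case analysis of arched leveled-planar drawings.
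\end{abstract}

\section{Introduction}

In a \emph{queue layout} of a graph, the vertices are ordered along a line and the edges are divided into queues, none of which contains two nested edges.
The least possible number of queues is the \emph{queue number}.
Heath and Rosenberg~\cite{HR92} showed that one queue suffices exactly for the arched leveled-planar graphs, and that this class is NP-hard to recognize.
An outerplanar graph needs at most two queues~\cite{HLR92}, and only one if it is bipartite~\cite{BDDEW19}.
Nevertheless, Bekos et al.~\cite{BDF26} proved that deciding between one and two queues is NP-hard, already for outerplanar graphs of pathwidth at most~5.
By contrast, the queue number is fixed-parameter tractable with respect to treedepth~\cite{DGGGW26}.

The proof in~\cite{BDF26}, the only one that we know of, is a reduction from \textsc{3-Partition}.
Odd cycles through a common vertex compete for the levels of an arched leveled-planar drawing.
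Some of them form number gadgets.
The others form pocket gadgets, each held in place by three towers of 4-cycles.
Two copies of this graph are attached to an anchor gadget.
To see that one copy is drawn entirely above its point of attachment, the authors determine all six drawings of the anchor and then examine how a cycle can be added to each.

\subparagraph{Our Contribution.}
We give a simpler proof, with a better bound on the pathwidth.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a given outerplanar graph of pathwidth at most~$3$ has queue number~$1$.
\end{theorem}

The building blocks are due to Bekos et al.: odd cycles through one vertex, linked by paths of length~2; a strip of triangles as an anchor; and towers of 4-cycles.
Our anchor is theirs with one vertex removed, our tower is a variant of theirs, and we lay out yes-instances with nested cycles and zigzags as they do.

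The simplification has two sources.
First, we never analyze a drawing.
A parity count in the vertex order (Lemma~\ref{lem:parity}) handles the anchor in a few lines and also shows that different gadgets cannot interleave.
It is the familiar crossing-parity argument for closed curves, applied to the view of a queue layout as a drawing on a cylinder~\cite{ABBBG18}, but its proof needs no topology.
Second, a tower need not be enclosed by cycles of its own gadget, because every later odd cycle has to reach beyond it anyway (Lemma~\ref{lem:two}).
So one type of gadget with one tower can model any job with a release time and a deadline.
We need neither pocket gadgets, nor a second copy, nor an argument that every level is used.

\section{Preliminaries}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$.

\subparagraph{Outerplanar Graphs and Pathwidth.}
A graph is \emph{outerplanar} if it has a planar drawing with all vertices on the outer face.
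This is the case if and only if all its blocks are outerplanar.
A graph has \emph{pathwidth} at most~$k$ if there is a sequence of sets of at most $k+1$ vertices, called \emph{bags}, such that every vertex and every edge is contained in a bag and the bags containing any one vertex are consecutive.

\subparagraph{Queue Layouts.}
Let $\prec$ be an order of the vertices of a graph, read from left to right.
An edge $uv$ \emph{nests} an edge $xy$ if $u\prec x\prec y\prec v$.
The order is a \emph{1-queue layout} if no edge nests another, and then its reverse is one as well.
For vertices, edges or subgraphs $X$ and $Y$, we say that $X$ lies \emph{left of}~$Y$, and $Y$ \emph{right of}~$X$, if every vertex of $X$ strictly precedes every vertex of~$Y$.

Given a 1-queue layout, sort the edges by their left endpoints and break ties by their right endpoints.
We call the result the \emph{queue order}.
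Since no edges nest, both the left and the right endpoints are nondecreasing along this order.

\subparagraph{Levels and Arches.}
Suppose that the vertices are partitioned into \emph{levels}, indexed by integers, and that each level is ordered.
An \emph{arch} is an edge between the first and the last vertex of a level.
Two edges from one level to the next \emph{cross} if their endpoints appear in strictly opposite orders on the two levels.
To construct layouts, we use an easy special case of the characterization in~\cite{HR92}.

\begin{observation}\label{obs:levels}
If every edge is an arch or joins consecutive levels, and no two edges cross, then listing the levels one after the other gives a 1-queue layout.
\end{observation}

\begin{proof}
Suppose that $uv$ nests $xy$.
If $xy$ is an arch, then $uv$ skips a level.
Otherwise the two edges join the same two levels and cross.
\end{proof}

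\section{Hardness for Outerplanar Graphs of Pathwidth~3}

We reduce from the following scheduling problem.

\begin{center}
\fbox{\begin{tabular}{@{}lp{0.8\textwidth}@{}}
\textbf{Problem:} & \textsc{Sequencing Within Intervals}\\
\textbf{Input:} & Jobs $(r_j,p_j,d_j)$, $j\in[n]$, each with a release time $r_j\ge0$, a length $p_j\ge1$, and a deadline $d_j\ge r_j+p_j$, all integers given in unary.\\
\textbf{Question:} & Is there a \emph{schedule}, that is, a family of pairwise disjoint sets $I_1,\dots,I_n$ where $I_j$ consists of $p_j$ consecutive elements of $\{r_j+1,\dots,d_j\}$?
\end{tabular}}
\end{center}

Garey and Johnson~\cite{GJ79} derive its NP-hardness from the strong NP-hardness of \textsc{3-Partition}, essentially as follows.
To split $3m$ numbers into $m$ groups of sum~$B$, take a job $(0,s,m(B+1))$ for each number~$s$.
Then add the jobs $(i(B+1)-1,\,1,\,i(B+1))$ for $i\in[m]$, which leave $m$ gaps of size~$B$.

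The jobs can be scheduled in the order $1,\dots,n$ if and only if
\begin{equation}\label{eq:schedule}
r_i+p_i+p_{i+1}+\dots+p_j\le d_j\qquad\text{for all } i\le j.
\end{equation}
Necessity is clear, and for sufficiency we let $I_j$ end at $\max_{i\le j}(r_i+p_i+\dots+p_j)$.
Replacing every job $(r,p,d)$ by $(2r+2,2p,2d+2)$ does not affect~\eqref{eq:schedule} for any order of the jobs.
Hence we may assume that \emph{all numbers are even and all release times are at least~$2$}.

We begin with two lemmas on cycles in a 1-queue layout of an arbitrary graph~$G$.
For a cycle~$C$ and a vertex $v\notin V(C)$, let $\rho_C(v)$ be the number of edges of $C$ that lie right of~$v$.

\begin{lemma}\label{lem:parity}
Let $C$ be a cycle and let $f$ be an edge with an endpoint $v\notin V(C)$.
The number of edges of $C$ that follow $f$ in the queue order is congruent to $\rho_C(v)$ modulo~$2$.
Consequently, the parity of $\rho_C$ is constant on each component of $G-V(C)$.
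\end{lemma}

\begin{proof}
If $v$ is the left endpoint of $f$, then an edge of $C$ follows $f$ exactly if its left endpoint is right of~$v$.
There are $\rho_C(v)$ such edges.
If $v$ is the right endpoint of~$f$, then an edge of $C$ follows $f$ exactly if its right endpoint is right of~$v$.
This adds the edges of $C$ with one endpoint on each side of~$v$, and their number is even because $C$ is a cycle.
For the last claim, apply the first to both endpoints of an edge of $G-V(C)$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $C$ and $D$ be odd cycles with exactly one common vertex~$a$, and suppose that some vertex of $D$ lies right of~$C$.
Then the last edge of $D$ in the queue order lies right of the entire component $K$ of $G-V(D)$ that contains $C-a$.
\end{lemma}

\begin{proof}
The function $\rho_C$ vanishes at the rightmost vertex of~$D$, so by Lemma~\ref{lem:parity} it is even on the path $D-a$.
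Every edge of $D$ has an endpoint on this path.
It is therefore followed by an even number of edges of~$C$, and preceded by an odd number.
As $D$ is odd, the number of pairs $(e,f)\in E(C)\times E(D)$ in which $e$ precedes $f$ is odd.
Hence some edge of $C$ is followed by an odd number of edges of~$D$.
This edge has an endpoint in~$K$, so by Lemma~\ref{lem:parity} the function $\rho_D$ is odd, and thus positive, on all of~$K$.
So each vertex of $K$ lies left of some edge of~$D$, and then also left of the last one.
\end{proof}

The \emph{anchor} $A$ has vertices $b_1,\dots,b_6$, where $b_i$ and $b_j$ are adjacent if $|i-j|\in\{1,2\}$.
It is a strip of four triangles and hence outerplanar.
We write $a=b_4$.

\begin{lemma}\label{lem:anchor}
Let $G$ contain $A$, and let $G_1,\dots,G_n$ be connected subgraphs of $G-V(A)$, each containing an edge and a neighbor of~$a$.
In every 1-queue layout of~$G$, possibly after reversing it, $a$ lies left of all of $G_1,\dots,G_n$.
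\end{lemma}

\begin{proof}
For a triangle~$T$, the number $\rho_T(v)$ is odd exactly if $v$ lies left of the middle vertex of~$T$.
By Lemma~\ref{lem:parity}, each component of $G-V(T)$ thus lies on one side of that vertex.

The neighbors of $a$ in $A$ form the path $b_2b_3b_5b_6$.
They are not all on one side of~$a$, since the edge from $a$ to the farthest of them would nest $b_2b_3$ or $b_5b_6$.
So some edge of the path has an endpoint on each side of~$a$, and $a$ is the middle vertex of a triangle of~$A$.
Hence each $G_j$ lies on one side of~$a$.

The vertex $a$ and all $G_j$ belong to one component of $G-\{b_1,b_2,b_3\}$.
Up to reversal, this component lies right of the middle vertex of the triangle $b_1b_2b_3$, and so right of some $b\in\{b_2,b_3\}$.
If some $G_j$ were left of~$a$, then $ba$ would nest its edges.
\end{proof}

A \emph{tower of height $h$} consists of a path $v_0v_1\dots v_h$ and, for each $i\in[h]$, two paths $v_{i-1}y_iy_i'v_i$ and $v_{i-1}z_iz_i'v_i$ with new inner vertices; see the middle of Figure~\ref{fig:layout}.

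\begin{lemma}\label{lem:tower}
If $v_0$ is leftmost in a 1-queue layout of the tower, then $v_0\prec v_1\prec\dots\prec v_h\prec y_h'$.
\end{lemma}

\begin{proof}
Suppose that $u=v_{i-1}$ precedes $y_i$, $v_i$ and $z_i$, as is the case for $i=1$.
It suffices to show that $u$ is the only neighbor of $v_i$ to its left, since the lemma then follows by induction.
We omit the index~$i$.

The leftmost and the rightmost vertex of a 4-cycle are opposite, as an edge between them would nest another edge of the cycle.
Neither $y$ nor $v$ is leftmost in $uyy'v$, so $u$ is leftmost and $y'$ is rightmost.
Likewise, $z'$ is rightmost in $uzz'v$.
By symmetry, assume that $y'\prec z'$.
Then $y\prec v$, as otherwise $vz'$ nests $yy'$, and $v\prec z$, as otherwise $zz'$ nests $vy'$.
Thus $u\prec y\prec v\prec z$.
Now let $w\prec v$ be a neighbor of~$v$.
If $w\prec u$, then $wv$ nests $uy$, and if $u\prec w$, then $uz$ nests $wv$.
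Hence $w=u$.
\end{proof}

\begin{restated}
It is NP-complete to decide whether a given outerplanar graph of pathwidth at most~$3$ has queue number~$1$.
\end{restated}

\begin{proof}
A vertex order is a certificate, so the problem is in NP.
Given jobs as above, we build a graph~$G$ in polynomial time.
Start with the anchor.
For each job $(r,p,d)$, add
\begin{itemize}
\item $p$ cycles $C_1,\dots,C_p$ of length $2d+1$ through $a$, called \emph{petals}, and
\item a tower of height $h=r+p-1$ with $v_0=a$.
\end{itemize}
All their vertices other than $a$ are new.
Call one end of the path $C_t-a$ the \emph{entry} of $C_t$ and the other end its \emph{exit}.
For each $t\in[p]$, add a new vertex, the $t$-th \emph{link}.
Join it to the exit of~$C_t$, and also to the entry of $C_{t+1}$ if $t<p$, or to the vertex $y_1$ of the tower if $t=p$.
The vertices added for job~$j$ form one component $G_j$ of $G-V(A)$, the \emph{gadget} of the job.

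\subparagraph{Outerplanarity and Pathwidth.}
Each gadget contains a path $P$ that runs through $C_1-a,\dots,C_p-a$ and the links and ends with $y_1y_1'v_1z_1'z_1$.
Together with~$a$, it induces a block of $G$ that is a subgraph of a fan.
The remaining blocks are the anchor and, within the towers, 6-cycles with one chord.
So $G$ is outerplanar.

For a path decomposition of a gadget, take as bags the edges of $P$ up to $v_1$, then $\{v_1,z_1',z_1\}$, and then, for $i=2,\dots,h$,
\[
\{v_{i-1},y_i,y_i'\},\quad \{v_{i-1},y_i',v_i\},\quad \{v_{i-1},z_i,v_i\},\quad \{z_i,z_i',v_i\}.
\]
For $A-a$, take $\{b_1,b_2,b_3\},\{b_3,b_5,b_6\}$.
Concatenating these sequences and adding $a$ to every bag shows that $G$ has pathwidth at most~3.

\subparagraph{1-Queue Layout of $G$ $\Rightarrow$ Schedule.}
By Lemma~\ref{lem:anchor}, we may assume that $a$ lies left of all gadgets.
Sort all petals by their rightmost vertices, and let $e(D)$ be the last edge of a petal $D$ in the queue order.
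Lemma~\ref{lem:two} gives the following.
\begin{itemize}
\item[$(*)$] If a petal $C$ comes before a petal $D$, then $e(D)$ lies right of~$C$.
If they belong to different jobs, then $e(D)$ lies right of the whole gadget that contains $C-a$.
\end{itemize}
In the latter case, $D$ comes after all petals of the job of~$C$.
So the petals of each job are consecutive.
Renumber the jobs in this order.
We verify~\eqref{eq:schedule}, which holds by assumption for $i=j$.

Let $i<j$ and $h=r_i+p_i-1$.
Let $D_1,\dots,D_q$ be the petals of the jobs $i+1,\dots,j$ in sorted order, so $q=p_{i+1}+\dots+p_j$ and $D_q$ has length $2d_j+1$.
Consider the $h+q-1$ edges
\[
v_1v_2,\ \dots,\ v_{h-1}v_h,\ v_hy_h',\quad e(D_1),\ \dots,\ e(D_{q-1}),
\]
of which the first $h$ belong to the tower of job~$i$.
By Lemma~\ref{lem:tower} and~$(*)$, they span pairwise disjoint open intervals of the layout, and they all lie right of $a$ and left of~$e(D_q)$.
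None of them has an endpoint on~$D_q$.

Deleting the edge $e(D_q)$ from $D_q$ leaves two paths from $a$ to the endpoints of $e(D_q)$.
Each of these paths has a vertex in each of the open intervals, because an edge that jumps over an interval would nest the edge spanning it.
Counting also $a$ and the endpoints of $e(D_q)$, we obtain $2d_j+1\ge 2(h+q-1)+3$, that is,
\[
d_j\ \ge\ h+q\ =\ r_i+p_i+\dots+p_j-1.
\]
Since all release times, lengths and deadlines are even, \eqref{eq:schedule} follows.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.95cm,font=\small,mark size=1.5pt]
\foreach \l in {-1,0,1,2,3,4} \node[gray] at (-1.2,\l) {$\l$};
\foreach \x in {1,2,7.3,8.5} \draw[blue] (5,0)--(\x,1);
\foreach \x in {4.4,5,5.6} \draw[green!50!black] (5,0)--(\x,1);
% anchor
\draw plot[mark=*] coordinates {(2,-1) (2,0) (5,-1) (5,0) (10.3,1)};
\draw plot[mark=*] coordinates {(2,0) (0,1) (5,0)};
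\draw[dashed] (2,-1)--(5,-1) (2,0)--(5,0);
\draw[dashed] (0,1) to[bend left=7] (10.3,1);
% petals
\draw[blue] plot[mark=*] coordinates {(1,1) (1,2) (1,3)};
\draw[blue] plot[mark=*] coordinates {(2,1) (2,2) (2,3) (2,4)};
\draw[blue] plot[mark=*] coordinates {(7.3,1) (7.3,2) (7.3,3) (7.3,4)};
\draw[blue] plot[mark=*] coordinates {(8.5,1) (8.5,2) (8.5,3) (9,2) (9.5,3)};
\draw[blue,dashed] (1,3) to[bend left=9] (9.5,3);
\draw[blue,dashed] (2,4) to[bend left=14] (7.3,4);
% tower
\draw[green!50!black] (5,1)--(5,3);
\foreach \lo/\hi in {1/2,2/3,3/4}
  \draw[green!50!black] plot[mark=*] coordinates {(4.4,\lo) (3.7,\hi) (5,\lo) (6.3,\hi) (5.6,\lo)};
\foreach \lo/\hi in {1/2,2/3}
  \draw[green!50!black] (4.4,\hi)--(5,\lo)--(5.6,\hi);
% links
\draw[orange] (2,1)--(2.8,2)--(4.4,1) (7.3,1)--(7.9,2)--(8.5,1);
\fill[orange] (2.8,2) circle (1.7pt) (7.9,2) circle (1.7pt);
% labels
\node[left] at (2,-1) {$b_1$}; \node[right] at (5,-1) {$b_2$};
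\node[below left] at (2,0) {$b_3$}; \node[below right] at (5,0) {$a$};
\node[left] at (0,1) {$b_5$}; \node[right] at (10.3,1) {$b_6$};
\node[left] at (1,3) {$L_3$}; \node[left] at (2,4) {$L_4$};
\node[right] at (7.3,4) {$R_4$}; \node[right] at (9.5,3) {$R_3$};
\node[left] at (3.7,3.9) {$y_3'$}; \node[right] at (6.3,3.85) {$z_3'$};
\end{tikzpicture}
\caption{The graph $G$ for the single job $(2,2,4)$, arranged in levels for $I_1=\{3,4\}$.
The anchor is black, the petals are blue, the links are orange, and the tower is green. Arches are dashed.}
\label{fig:layout}
\end{figure}

\subparagraph{Schedule $\Rightarrow$ 1-Queue Layout of $G$.}
We use Observation~\ref{obs:levels}; see Figure~\ref{fig:layout}.
We cut the gadgets into \emph{columns}, arrange each column without crossings on the levels $1,2,\dots$, and then put the columns side by side.
Consider a job $(r,p,d)$ with the set $I$ in the schedule.
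\begin{itemize}
\item Let $k$ be the $t$-th smallest element of~$I$, so $3\le k\le d$.
Write $C_t-a=x_1\dots x_{2d}$, where $x_1$ is the entry if $t$ is odd and the exit if $t$ is even.
The column $L_k$ has $x_1,\dots,x_k$ on the levels $1,\dots,k$.
The column $R_k$ has $x_{2d},x_{2d-1},\dots,x_{k+1}$, placed from left to right, on the levels $1,\dots,k$ followed by $d-k$ repetitions of $k-1,k$.
\item The tower without $a$ is a column whose level $i$ reads $y_{i-1}',y_i,v_i,z_i,z_{i-1}'$, omitting vertices that do not exist.
Its edges from level $i$ to level $i+1$ are $y_iy_i'$, $z_iz_i'$, and a star with center~$v_i$, so they do not cross.
Its top level is $h+1=r+p\le\max I$.
\end{itemize}
Place the columns $L_k$ of all jobs by increasing~$k$, followed by the columns $R_k$ by decreasing~$k$.
Insert the tower of each job directly after its column $L_{\max I}$.

The two neighbors of each link are now consecutive on level~1.
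Indeed, with $k$ as above, the $t$-th link joins $R_k$ to $R_{k+1}$ if $t$ is odd, $L_k$ to $L_{k+1}$ if $t<p$ is even, and $L_k$ to $y_1$ if $t=p$, because $p$ is even.
We put the link on level~2 between the two columns that it joins, which creates no crossing.

Finally, let level $-1$ be $b_1,b_2$, let level $0$ be $b_3,a$, and put $b_5$ first and $b_6$ last on level~1.
Then $b_1b_2$, $b_3a$ and $b_5b_6$ are arches.
The edges $b_1b_3$, $b_2b_3$, $b_2a$ do not cross, and neither do $b_3b_5$ and the edges from $a$ to level~1.
Only the edge $x_kx_{k+1}$ of each petal remains.
Everything placed before $L_k$ or after $R_k$ stays below level~$k$.
So $x_k$ is first and $x_{k+1}$ is last on level~$k$, and this edge is an arch.
By Observation~\ref{obs:levels}, $G$ has a 1-queue layout.
\end{proof}

\section{Concluding Remarks}

We have seen that the hardness of recognizing outerplanar graphs with queue number~1 rests on a parity property of odd cycles, and that it holds already for pathwidth~3.
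Graphs of pathwidth~1 are forests and therefore have 1-queue layouts~\cite{HR92}.
This leaves one value of the pathwidth unresolved.

\begin{open}
Can one decide in polynomial time whether an outerplanar graph of pathwidth~$2$ has queue number~$1$?
\end{open}

Like the original reduction, ours depends on a cut vertex of high degree, around which the gadgets can be permuted.
It therefore does not answer the questions of Bekos et al.~\cite{BDF26} about biconnected outerplanar graphs and about the maximum degree as a parameter.

\end{document}
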